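\documentclass[reprint,amsmath,amssymb,aps,prb]{revtex4-1}
\begin{document}

\title{Optimal upper bound on the polariton-polariton interaction strength at any condensate density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The interaction strength of exciton polaritons is often extracted from the blueshift of a dense condensate. In the Thomas-Fermi regime this gives almost three times the conventional prediction, and it is unclear how much of the excess can come from well thickness, saturation or many-body correlations. Here, we bound all of these effects at once. For the electron-hole-photon Hamiltonian with full Coulomb interactions, we prove that the ground-state energy density at every polariton density $n$ is at most $E_{LP}n+\bar g n^2/2$, where $E_{LP}$ is the single-polariton energy. For $N_{\rm QW}$ non-dipolar wells and linear polarisation, $\bar g=\pi\hbar^2|X|^4/(N_{\rm QW}m_r)$, where $|X|^2$ is the matter fraction and $m_r$ the reduced electron-hole mass. The result holds for any Rabi splitting, detuning, well width and planar dielectric environment, and its constant is optimal. Dipolar structures add only a capacitor term. The Thomas-Fermi slope is therefore at most $2.1$ times the conventional prediction.
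\end{abstract}

\maketitle

\section{Introduction}

Exciton polaritons inherit their interactions from the electrons and holes they contain. The interaction strength $g$ sets the blueshift and the speed of sound of a polariton condensate, yet its reported values differ by orders of magnitude \cite{Sun,Estrecho,Snoke}. Estrecho {\em et al.} \cite{Estrecho} narrowed this range by measuring the blueshift of a uniform, high-density condensate in the Thomas-Fermi regime. Their value is within a factor of three of the Born approximation for rigid two-dimensional excitons \cite{Ciuti,Tassone}. They discussed the finite well thickness and the saturation of the oscillator strength as possible sources of the remaining excess.

Theory has since advanced in several directions. The Born approximation has been evaluated numerically with the exact polariton wavefunction, and it bounds the interaction of two identical polaritons from above \cite{Levinsen,Li}. Repeated scattering has been included for model interactions \cite{Bleu,Hu,Li,Christensen}, and material-specific calculations exist for monolayers \cite{Konig,Grudinina}. At finite density, the BCS variational state \cite{Kamide,Byrnes} has been optimised numerically for chosen long-range potentials, and analytically for a zero-range attraction \cite{Goodman}. For one well and one spin, the zero-range model gives the mean-field value $g=2\pi\hbar^2|X|^4/m_r$ \cite{Hu,Goodman}, which extends the result for a two-dimensional Fermi gas \cite{Randeria}. Each of these calculations concerns a particular potential or the dilute limit. They leave open how large the blueshift can be made, for example by increasing the light-matter coupling \cite{Richard} or through interactions between neighbouring wells \cite{Snoke}.

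Here, we prove that the zero-range mean-field expression, evaluated with the true linear spectrum of the sample, is an upper bound on the exact energy of the Coulomb problem at every density. The only addition is the capacitor energy of any static charge separation. The proof stretches the single-polariton wavefunction in momentum space until it obeys the exclusion principle, and shows that exchange repays all the Coulomb attraction lost in the process. We then compare the bound with the measurement of Ref.~\cite{Estrecho} and with other reported values. Our results are analytical, and we report no new measurement.

\section{Condensate energy in the Thomas-Fermi regime}

We consider undoped quantum wells of area $A$ with periodic boundary conditions. The condensate mode $a$ couples to $\nu$ channels, each consisting of one electron band and one hole band of given spin in one well. Thus $\nu=N_{\rm QW}$ for circular polarisation and $\nu=2N_{\rm QW}$ for linear polarisation. We label momenta by $t=k^2/4\pi$, so that $\int d^2k/(2\pi)^2=\int_0^\infty dt$ for radial functions. The energy of a free pair is
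\begin{equation}
\epsilon^e_k+\epsilon^h_k=E_g+g_Ft,\qquad g_F=\frac{2\pi\hbar^2}{m_r}.
\end{equation}
The Hamiltonian is the multi-well version of that in Refs.~\cite{Levinsen,Goodman}:
\begin{align}
H={}&\omega a^\dagger a+\sum_{j,{\bf k}}\left(\epsilon^e_k e^\dagger_{j{\bf k}}e_{j{\bf k}}+\epsilon^h_k h^\dagger_{j{\bf k}}h_{j{\bf k}}\right)+H_C+H'\nonumber\\
&-\sum_j\frac{\gamma_j}{\sqrt A}\sum_{{\bf k}:\,t<\Lambda}\left(a\,e^\dagger_{j{\bf k}}h^\dagger_{j,-{\bf k}}+{\rm h.c.}\right),\label{H}\\
H_C={}&\frac{1}{2A}\sum_{{\bf q}\neq0}\sum_{\alpha,\beta}\eta_\alpha\eta_\beta V_{\alpha\beta}(q):\!\hat\rho_{\alpha{\bf q}}\hat\rho_{\beta,-{\bf q}}\!:\nonumber\\
&+\frac{1}{2A}\sum_{j,l}U_{jl}N_jN_l .
\end{align}
Here $\gamma_j>0$ are the light-matter couplings and $\Lambda$ is a cutoff. The indices $\alpha,\beta$ run over all bands, with charges $\eta_\alpha=\pm1$ and density operators $\hat\rho_{\alpha{\bf q}}$. Channel $j$ holds $N_j$ electrons and $N_j$ holes. The term with $U_{jl}$ is the capacitor energy, which is the finite $q\to0$ limit of the Coulomb interaction between neutral channels. The term $H'$ contains the photons of non-zero momentum or orthogonal polarisation and their rotating-wave couplings. We take these modes to be decoupled by symmetry from a single polariton of mode $a$.

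Only two properties of the Coulomb interaction are needed. The first is
\begin{equation}
0\le V_{\alpha\beta}(q)\le {\rm const}/q. \label{P1}
\end{equation}
The second is that, within each channel, the combinations $V_\pm=(V_{ee}+V_{hh}\pm2V_{eh})/4$ can be written as
\begin{equation}
V_\pm(q)=\int_{b>0}\frac{4\pi\,d\sigma_\pm(b)}{q^2+4\pi b},\qquad d\sigma_\pm\ge0. \label{P2}
\end{equation}
Appendix A shows that both follow from electrostatics, for arbitrary subband envelopes in any planar stack of dielectrics and gates. They also hold for the ideal Coulomb and Rytova-Keldysh potentials.

For a radial function $\psi$, we write
\begin{equation}
I_V[\psi]=\int\frac{d^2k\,d^2k'}{(2\pi)^4}V(|{\bf k}-{\bf k}'|)\,\psi(k)\psi(k').
\end{equation}
A single excitation with photon amplitude $c$ and pair wavefunctions $\psi_j$ has the energy
\begin{align}
Q[c,\psi]=\omega c^2+\sum_j\Big\{&\int(E_g+g_Ft)\psi_j^2\,dt-I_{V_{eh}}[\psi_j]\nonumber\\
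&-2\gamma_jc\int_0^\Lambda\psi_j\,dt\Big\}.
\end{align}
The lowest eigenvalue of this quadratic form is the lower polariton energy $E_{LP}$, which lies below the exciton. The normalised eigenvector defines the weights $x_j=\int\psi_j^2dt$ and the matter fraction $|X|^2=\sum_jx_j$. These include all exciton states and the continuum. They are accessible to linear spectroscopy, since $\partial E_{LP}/\partial\omega=1-|X|^2$. As in Ref.~\cite{Levinsen}, the bare energy $\omega$ absorbs the dependence on the cutoff. We adjust it to keep $E_{LP}$ fixed.

Let ${\cal E}(n)$ be the lowest value of $\langle H\rangle/A$ among pure or mixed states with, on average, $nA$ excitations (photons plus pairs). We take the upper limit $A\to\infty$ and then $\Lambda\to\infty$. Our main result is that, {\em for every density $n$},
\begin{equation}
{\cal E}(n)\le E_{LP}\,n+\tfrac12\bar g\,n^2,\quad
\bar g=\sum_{j,l}(g_F\delta_{jl}+U_{jl})x_jx_l. \label{main}
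\end{equation}
For equivalent channels this gives
\begin{equation}
\bar g=G|X|^4,\qquad G=\frac{2\pi\hbar^2}{\nu m_r}+\frac{1}{\nu^2}\sum_{j,l}U_{jl}. \label{gbar}
\end{equation}

For equivalent channels we also prove a stronger form. Let $E(s)$ and $x(s)$ be the energy and matter fraction of a single polariton when the band gap is raised by $s\ge0$. Then
\begin{equation}
{\cal E}(n)\le nE(s)-\frac{s^2}{2G},\qquad s=Gn\,x(s). \label{strong}
\end{equation}
The equation for $s$ has a root in $[0,Gn]$ by continuity. The variational inequality $E(s)\le E_{LP}+|X|^2s$ shows that Eq.~(\ref{strong}) implies Eq.~(\ref{main}). Thus a rigid shift of the band gap, with no loss of oscillator strength, costs at least as much energy as all the true nonlinearities together. Appendix C shows that Eq.~(\ref{strong}) is an equality at every density for a single-mode cavity with equal carrier masses and no Coulomb interaction. The constant $g_F$ therefore cannot be reduced within this class of Hamiltonians.

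To prove these statements, we use the standard trial state \cite{Kamide,Byrnes}. It is a coherent state with $\langle a\rangle=c\sqrt A$, multiplied by
\begin{equation}
\prod_{j,{\bf k}}\left(\sqrt{1-f_j}+\sqrt{f_j}\,e^\dagger_{j{\bf k}}h^\dagger_{j,-{\bf k}}\right)|0\rangle .
\end{equation}
The other photon modes are empty, so $\langle H'\rangle=0$. Since $\langle\hat\rho_{\alpha{\bf q}}\rangle=0$ for ${\bf q}\neq0$, different channels interact only through $U_{jl}$. Put $p_j=\sqrt{f_j(1-f_j)}$ and $n_j=\int f_j\,dt$. For continuous radial $f_j$ of bounded support, Wick's theorem gives the energy density at $A\to\infty$:
\begin{align}
{\cal E}_{\rm tr}={}&\omega c^2+\frac12\sum_{j,l}U_{jl}n_jn_l+\sum_jW_j\nonumber\\
&+\sum_j\Big\{\int(E_g+g_Ft)f_j\,dt-2\gamma_jc\int_0^\Lambda p_j\,dt\Big\},\label{trial}\\
W_j={}&-I_{V_{eh}}[p_j]-\tfrac12I_{V_{ee}}[f_j]-\tfrac12I_{V_{hh}}[f_j].
\end{align}

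The new step is the choice of $f_j$. We drop the channel index on functions, and take any continuous $\psi(t)\ge0$ of bounded support, of arbitrarily large amplitude. Define the stretched momentum variable $\tau$ and the occupation $f$ by
\begin{equation}
\tau(t)=t+\int_0^t\psi^2(t')\,dt',\qquad f(\tau(t))=\frac{\psi^2(t)}{1+\psi^2(t)}. \label{map}
\end{equation}
Each pair is moved outwards by the number of states taken by the pairs inside it. This is the same counting that relates hard rods to point particles \cite{Tonks}, and ideal fermions to ideal bosons in two dimensions \cite{May}.

We have $d\tau=(1+\psi^2)dt$ and $p=\psi/(1+\psi^2)$, and hence
\begin{equation}
f\,d\tau=\psi^2dt,\qquad p\,d\tau=\psi\,dt. \label{preserve}
\end{equation}
The map therefore preserves both the pair density $n_j$ and the optical polarisation. Its cost in kinetic energy is exactly $g_Fn_j^2/2$, because
\begin{equation}
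\int\tau f\,d\tau=\int\tau(t)\psi^2dt=\int t\,\psi^2dt+\tfrac12n_j^2. \label{kin}
\end{equation}

It remains to control the Coulomb energy. We claim that, for every $V$ of the form (\ref{P2}),
\begin{equation}
I_V[p]\le I_V[\psi]\le I_V[p]+I_V[f]. \label{key}
\end{equation}
The first inequality says that stretching weakens the attraction. The second says that exchange makes up for the loss.

Since the measure in Eq.~(\ref{P2}) is positive, it suffices to treat $V=4\pi/(q^2+4\pi b)$ with $b>0$. Its average over the angle between ${\bf k}$ and ${\bf k}'$ is
\begin{equation}
K(t,t')=\left[(t-t')^2+2b(t+t')+b^2\right]^{-1/2}.
\end{equation}
Write $\psi'=\psi(t')$, $\tau'=\tau(t')$ and $\tilde K=K(\tau,\tau')$. The map (\ref{map}) gives $|\tau-\tau'|\ge|t-t'|$ and $\tau+\tau'\ge t+t'$, so
\begin{equation}
\tilde K\le K. \label{mono}
\end{equation}
By Eq.~(\ref{preserve}), with all double integrals taken over $t$ and $t'$,
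\begin{gather}
I_V[\psi]=\iint K\psi\psi',\qquad I_V[p]=\iint\tilde K\psi\psi',\nonumber\\
I_V[f]=\iint\tilde K\psi^2\psi'^2.
\end{gather}
This proves the first inequality. For the second, we use the identities
\begin{align}
2\psi\psi'&=\psi^2+\psi'^2-(\psi-\psi')^2,\nonumber\\
2(\psi\psi'+\psi^2\psi'^2)&=\psi^2(1+\psi'^2)+\psi'^2(1+\psi^2)\nonumber\\
&\quad-(\psi-\psi')^2.
\end{align}
Let $[0,T]$ contain the support of $\psi$. We multiply the identities by $K/2$ and $\tilde K/2$, respectively, integrate over $[0,T]^2$, and subtract. Since $(1+\psi'^2)dt'=d\tau'$ and $\tau(T)=T+n_j$, we find
\begin{align}
&I_V[p]+I_V[f]-I_V[\psi]=\frac12\iint_{[0,T]^2}(K-\tilde K)(\psi-\psi')^2\nonumber\\
&\qquad+\int\psi^2\left[J(\tau,T+n_j)-J(t,T)\right]dt, \label{diff}
\end{align}
where
\begin{align}
J(t,T)&=\int_0^TK(t,t')\,dt'\nonumber\\
&=\ln\frac{T-t+b+\sqrt{(T-t+b)^2+4bt}}{2b}.
\end{align}
At fixed $b$ we have $J=\ln(T/b)+O(1/T)$, uniformly for bounded $t$. The last term in Eq.~(\ref{diff}) therefore vanishes as $T\to\infty$. The first term is non-negative by Eq.~(\ref{mono}), and the left-hand side does not depend on $T$. This proves Eq.~(\ref{key}).

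Now $V_{eh}=V_+-V_-$ and $(V_{ee}+V_{hh})/2=V_++V_-$. We apply the second inequality in Eq.~(\ref{key}) to $V_+$, apply the first to $V_-$, and use $I_{V_-}[f]\ge0$:
\begin{align}
W_j&=-I_{V_+}[p]-I_{V_+}[f]+I_{V_-}[p]-I_{V_-}[f]\nonumber\\
&\le-I_{V_+}[\psi]+I_{V_-}[\psi]=-I_{V_{eh}}[\psi]. \label{W}
\end{align}
Finally, let $c\ge0$, $n=c^2+\sum_jn_j$ and $\Lambda>n$. Since $\tau\le t+n$, we have $\int_0^\Lambda p\,d\tau\ge\int_0^{\Lambda-n}\psi\,dt$. Inserting this and Eqs.~(\ref{kin}) and (\ref{W}) into Eq.~(\ref{trial}) bounds the energy density ${\cal E}_\Lambda$ at finite cutoff:
\begin{align}
{\cal E}_\Lambda(n)\le{}&Q[c,\psi]+\frac12\sum_{j,l}(g_F\delta_{jl}+U_{jl})n_jn_l\nonumber\\
&+2c\sum_j\gamma_j\int_{\Lambda-n}^{\Lambda}\psi_j\,dt. \label{master}
\end{align}
(At finite $A$, the mean density is set exactly to $n$ by rescaling $c$ and $\psi_j$ with a factor that tends to one.)

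We now choose $(c,\psi)$ to be $\sqrt n$ times the normalised polariton eigenvector for the gap shift $s$. Appendix B shows that this choice is allowed, and that the last term in Eq.~(\ref{master}) vanishes as $\Lambda\to\infty$. Then $Q=n[E(s)-s\,x(s)]$ and $n_j=n\,x_j(s)$. Setting $s=0$ gives Eq.~(\ref{main}), and setting $s=Gn\,x(s)$ gives Eq.~(\ref{strong}).

\section{Bound on the polariton-polariton interaction strength}

In a box trap in the Thomas-Fermi regime, a condensate in its ground state emits at the chemical potential of the uniform system. Its blueshift is $B(n)={\cal E}'(n)-E_{LP}$. The function ${\cal E}$ is convex because mixtures of states are allowed, so $B$ is non-decreasing. For a thermodynamically stable gas, ${\cal E}(n)\to0$ as $n\to0$, and Eq.~(\ref{main}) becomes
\begin{equation}
\int_0^nB(n')\,dn'\le\tfrac12\bar g\,n^2. \label{sum}
\end{equation}
The interaction strength is measured by fitting the law $B=gn$. If this law holds up to any density, then $g\le\bar g$. For linear polarisation and $U_{jl}=0$, this reads
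\begin{equation}
g\le\frac{|X|^4}{2N_{\rm QW}}\,\frac{2\pi\hbar^2}{m_r}
=\frac{|X|^4}{2N_{\rm QW}}\,\frac{m_0}{m_r}\times0.479~\mu{\rm eV}\,\mu{\rm m}^2, \label{g}
\end{equation}
where $m_0$ is the free electron mass.

The linear law need not extend to zero density. This matters because low-energy scattering in two dimensions vanishes logarithmically \cite{Bleu}, so the strict zero-density limit does not fix the measured slope. Suppose only that $B\ge0$, and that $B\ge gn$ in a window $n_a<n<n_b$. Equation~(\ref{sum}) then gives
\begin{equation}
g\le\frac{\bar g}{1-n_a^2/n_b^2}.
\end{equation}
A window of one decade relaxes the bound by just $1\%$. If nothing is known beyond $B\ge0$, monotonicity gives $nB(n)\le\int_n^{2n}B\,dn'\le2\bar gn^2$, so that $B(n)\le2\bar gn$ at every density.

The conventional prediction is $g=6E_Ba_B^2|X|^4/(2N_{\rm QW})$ \cite{Ciuti,Tassone,Estrecho}, where the binding energy and the two-dimensional Bohr radius obey $E_Ba_B^2=\hbar^2/2m_r$. Equation~(\ref{g}) has the same form, with $6$ replaced by $4\pi$. At given $m_r$ and $|X|^2$, well thickness, saturation, light-induced deformation of the exciton and correlations can together raise the slope by a factor of at most $2\pi/3\approx2.1$. In particular, a saturation correction proportional to the Rabi splitting cannot persist to large splittings. This is compatible with the observation that saturation dominates the interaction \cite{Richard}, but it limits the gain available from stronger coupling.

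Static charge separation enters only through $U_{jl}$. In a uniform dielectric of permittivity $\varepsilon$,
\begin{equation}
U_{jl}=\frac{e^2}{\varepsilon}\int D_jD_l\,dz,\quad D_j(z)=\int_{-\infty}^z(\rho_{ej}-\rho_{hj})\,dz', \label{U}
\end{equation}
where $\rho_{ej}$ and $\rho_{hj}$ are the squared envelopes along the growth axis (Appendix A). For GaAs, $e^2/\varepsilon\approx1.4~\mu$eV$\,\mu$m$^2$ per nanometre. A mismatch $|D_j|\le0.1$ over $10$~nm in an unbiased well gives $U_{jj}\le0.14~\mu$eV$\,\mu$m$^2$, which is $1$--$2\%$ of $g_F$ and is neglected below. For electron and hole sheets a distance $d$ apart, $U_{jj}=e^2d/\varepsilon$, and Eq.~(\ref{main}) bounds the interaction of such dipolar polaritons as well. The elements between non-overlapping wells vanish. Hence Coulomb coupling between adjacent wells cannot lower the factor $N_{\rm QW}$ in Eq.~(\ref{g}). Without tunnelling, this excludes a fourfold enhancement of the conventional value by an effective reduction from twelve wells to three, a possibility raised in Ref.~\cite{Snoke}.

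The sample of Ref.~\cite{Estrecho} has $N_{\rm QW}=12$ and a Rabi splitting of $15.85$~meV. At the detuning of $+0.7$~meV, the measured slope is $g=0.18\pm0.018~\mu$eV$\,\mu$m$^2$. The two-oscillator model, which describes the lower branch well even at very strong coupling \cite{Levinsen}, gives $|X|^2=0.522$. As in Ref.~\cite{Estrecho}, we take the two spins to be equally populated. The values $E_B=10$~meV and $a_B=10$~nm used there correspond to $m_r=0.038\,m_0$. The conventional prediction is then $0.068~\mu$eV$\,\mu$m$^2$, while
\begin{equation}
\bar g=0.143~\mu{\rm eV}\,\mu{\rm m}^2.
\end{equation}
The measurement exceeds this ceiling by $0.037~\mu$eV$\,\mu$m$^2$. Given the quoted $14\%$ uncertainty of the density calibration, this is not a significant violation. It does show that the intrinsic slope can lie only at the low end of the measured range, or below it. A heavier reduced mass of $0.056\,m_0$ would give $\bar g=0.097~\mu$eV$\,\mu$m$^2$, and the model could then account for little more than half of the measured slope. A residual reservoir, which has since been included in the analysis of this regime \cite{Pieczarka}, is one possible source of an excess.

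Other measurements can be compared through the ratio $\nu g/|X|^4$. For non-dipolar wells with $m_r\ge0.038\,m_0$, it cannot exceed $12.6~\mu$eV$\,\mu$m$^2$. The exciton interaction constants reviewed in Ref.~\cite{Snoke} include values from about $10^2$ to more than $10^3~\mu$eV$\,\mu$m$^2$. Conventions differ by factors of two, but no refinement of the many-body treatment of Eq.~(\ref{H}) can produce such values as the ground-state self-interaction of a uniform condensate.

The result is one-sided, and for one specified potential a numerically optimised BCS state \cite{Goodman} gives a tighter number. It also concerns the ground state of Eq.~(\ref{H}). It does not cover scattering from a non-equilibrium reservoir, disorder, doping, tunnelling, the mixing of several subbands, or polaritons of excited exciton states.

\section{Conclusions}

We have proved an upper bound on the exact energy of a polariton condensate in the electron-hole-photon model. It holds at every density and for every planar electrostatic environment. Its inputs are the linear spectrum, the reduced mass and the capacitor energy, and its constant is optimal. The mechanism is Eq.~(\ref{key}): in two dimensions, exchange compensates the Coulomb attraction lost to phase-space filling, so the exclusion principle costs at most the kinetic energy of a free Fermi gas.

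The factor of three between theory and the Thomas-Fermi measurement is thereby replaced by a proven ceiling of $2.1$ times the conventional prediction. Within the model, raising this ceiling at a given matter fraction requires lighter carriers, fewer populated channels or a static dipole moment.

\section*{Appendix A: Coulomb interaction in a layered structure}

Let the in-plane and normal permittivities $\varepsilon_\parallel(z)$ and $\varepsilon_\perp(z)$ be bounded and at least $\varepsilon_{\min}>0$. Put $L=-\partial_z\varepsilon_\perp\partial_z\ge0$, with Dirichlet conditions at any gates. Poisson's equation gives
\begin{equation}
V_{\alpha\beta}(q)=e^2\langle\rho_\alpha,(L+q^2\varepsilon_\parallel)^{-1}\rho_\beta\rangle ,
\end{equation}
where the squared envelopes $\rho_\alpha(z)\ge0$ are bounded and have unit integral.

The Green function is non-negative by the maximum principle, so $V_{\alpha\beta}\ge0$. The inequality $L+q^2\varepsilon_\parallel\ge\varepsilon_{\min}(-\partial_z^2+q^2)$ gives $V_{\alpha\alpha}\le e^2/(2\varepsilon_{\min}q)$. The Cauchy-Schwarz inequality extends this to $\alpha\neq\beta$, which proves Eq.~(\ref{P1}).

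Next, put $\tilde L=\varepsilon_\parallel^{-1/2}L\varepsilon_\parallel^{-1/2}\ge0$ and $\chi_\pm=\frac e2\varepsilon_\parallel^{-1/2}(\rho_e\pm\rho_h)$. Then
\begin{equation}
V_\pm(q)=\langle\chi_\pm,(\tilde L+q^2)^{-1}\chi_\pm\rangle ,
\end{equation}
and the spectral theorem gives Eq.~(\ref{P2}). A point mass at $b=0$ would give a $1/q^2$ singularity, which Eq.~(\ref{P1}) excludes.

For a sheet of zero thickness with screening length $r_0\ge0$, we have $V_-=0$, and Eq.~(\ref{P2}) follows from
\begin{equation}
\frac{1}{q(1+r_0q)}=\frac2\pi\int_0^\infty\frac{dy}{(1+r_0^2y^2)(q^2+y^2)}.
\end{equation}

In a uniform dielectric, the Green function is $\exp(-q|z-z'|)/(2\varepsilon q)$. Its $1/q$ term cancels between neutral channels. The next term is $-|z-z'|/2\varepsilon$, and two integrations by parts give Eq.~(\ref{U}).

\section*{Appendix B: The single polariton and the cutoff}

Let ${\sf h}_j=E_g+g_Ft-V_{eh}$ be the pair Hamiltonian, and let $\theta$ be the indicator function of $t<\Lambda$. Denote by $H^r$ the space with squared norm $\int(1+k^2)^r|\phi|^2d^2k$. In two dimensions, the Kato-Herbst inequality \cite{Herbst} states that $1/|{\bf r}|\le{\rm const}\,|\!-\!i\nabla|$. Together with Eq.~(\ref{P1}), it shows that $V_{eh}$ is bounded from $H^{1/2}$ to $H^{-1/2}$. Consequently ${\sf h}_j$ has form domain $H^1$. For $\lambda\le E_{LP}$, which lies below its spectrum, $({\sf h}_j-\lambda)^{-1}$ is bounded from $H^{-1}$ to $H^1$.

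Define
\begin{equation}
\phi_{j\lambda}=({\sf h}_j-\lambda)^{-1}\theta,\qquad\Pi(\lambda)=\sum_j\gamma_j^2\langle\theta,\phi_{j\lambda}\rangle .
\end{equation}
The function $\phi_{j\lambda}$ is the unique minimiser of $\langle\phi,({\sf h}_j-\lambda)\phi\rangle-2\langle\theta,\phi\rangle$. This functional is rotationally invariant. It does not increase under $\phi\to|\phi|$, because $V_{eh}\ge0$. Hence $\phi_{j\lambda}$ is radial and non-negative.

Set $\omega=E_{LP}+\Pi(E_{LP})$, $E=\omega-\Pi(\lambda)$ and $s=E-\lambda$. Completing the square gives
\begin{equation}
Q+s\sum_jn_j-En=\sum_j\langle\xi_j,({\sf h}_j-\lambda)\xi_j\rangle\ge0, \label{square}
\end{equation}
where $\xi_j=\psi_j-\gamma_jc\,\phi_{j\lambda}$, $n_j=\int\psi_j^2dt$ and $n=c^2+\sum_jn_j$. Thus $E=E(s)$, and the eigenvector is $\psi_j=\gamma_jc\,\phi_{j\lambda}$. The resolvent identity gives
\begin{equation}
E=E_{LP}+(E_{LP}-\lambda)\sum_j\gamma_j^2\langle\phi_{jE_{LP}},\phi_{j\lambda}\rangle . \label{Es}
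\end{equation}
As $\lambda$ decreases from $E_{LP}$, the shift $s$ increases continuously from zero to infinity.

At fixed $\Lambda$, the right-hand side of Eq.~(\ref{master}) is continuous in $H^1$. Each $\psi_j$ is an $H^1$ limit of continuous, non-negative radial functions of bounded support with the same $n_j$. Equation~(\ref{master}) therefore holds for the eigenvector.

To remove the cutoff at fixed $\lambda$, write
\begin{equation}
\phi_{j\lambda}=\phi^0+({\sf h}_j-\lambda)^{-1}V_{eh}\phi^0,\quad\phi^0=\frac{\theta}{E_g+g_Ft-\lambda}.
\end{equation}
As $\Lambda\to\infty$, $\phi^0$ converges in $H^{1/2}$, because it decays as $k^{-2}$. By the mapping properties above, $\phi_{j\lambda}$ also converges in $H^{1/2}$, and hence in $L^2$. By Eq.~(\ref{Es}), the quantities $E$, $s$ and $x_j$ all converge. Their limits are the ones that appear in Eqs.~(\ref{main}) and (\ref{strong}). The $L^2$ convergence also gives
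\begin{equation}
\int_{\Lambda-n}^\Lambda\psi_j\,dt\le\Big(n\int_{\Lambda-n}^\infty\psi_j^2\,dt\Big)^{1/2}\to0,
\end{equation}
which removes the last term of Eq.~(\ref{master}).

\section*{Appendix C: Optimality}

Take $H_C=H'=0$, equal couplings $\gamma_j=\gamma$, and $\epsilon^e_k=\epsilon^h_k$. Then $G=g_F/\nu$. Fix $\lambda$, put $\mu=E(s)$, and let $\hat N$ be the photon number plus half the carrier number. Note that $\omega-\mu=\Pi(\lambda)>0$.

Following Hepp and Lieb \cite{Hepp}, we expand $H-\mu\hat N$ in projectors on photon coherent states. The symbols of $a$ and $a^\dagger a$ in this expansion are $c\sqrt A$ and $A|c|^2-1$. Up to the constant $\mu-\omega$, the operator is therefore bounded below by the lowest energy of the carriers in a classical field $c$, plus $A(\omega-\mu)|c|^2$, minimised over $c$. The phase of $c$ is irrelevant, and by continuity we may take $c>0$.

In a classical field, each $(j,{\bf k})$ is an independent four-level system. The empty and paired states form the matrix
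\begin{equation}
\begin{pmatrix}0&-\gamma c\,\theta\\-\gamma c\,\theta&E_g+g_Ft-\mu\end{pmatrix}.
\end{equation}
The singly occupied states lie midway between its eigenvalues, so the ground state has the BCS form. For large $\Lambda$, its occupation $f$ vanishes above the cutoff and is less than one below it. At fixed $\Lambda$, the energy density is bounded below by $(\omega-\mu)c^2-{\rm const}\,(1+c)$. The minimisation is thus confined to bounded $c$, where the momentum sums converge uniformly to integrals.

The map (\ref{map}) can now be inverted by setting $t(\tau)=\int_0^\tau(1-f)\,d\tau'$ and $\psi^2=f/(1-f)$. This $\psi$ is supported in $t\le\Lambda$. Let $n_X=\sum_jn_j$. By Eqs.~(\ref{preserve}) and (\ref{kin}), the value of $\langle H-\mu\hat N\rangle/A$ in the classical field is exactly
\begin{equation}
Q-\mu(c^2+n_X)+\tfrac12Gn_X^2\ge-sn_X+\tfrac12Gn_X^2\ge-\frac{s^2}{2G},
\end{equation}
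where the first inequality is Eq.~(\ref{square}). Letting $\Lambda\to\infty$ gives ${\cal E}(n)\ge nE(s)-s^2/2G$ for every $s\ge0$. Equation~(\ref{strong}) is therefore an equality at every density. Its expansion at small $n$ is $E_{LP}n+G|X|^4n^2/2+o(n^2)$, so Eq.~(\ref{main}) would fail if $g_F$ were replaced by any smaller constant.

\end{document}
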